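\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\md}{\M^{3\times3}_D}
\newcommand{\ms}{\M^{3\times3}_{\rm sym}}
\newcommand{\mpl}{\M^{3\times3}_+}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\nep}{\nabla_\ep}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sq}{\mathsf q}
\newcommand{\tom}{\tilde\omega}
\newcommand{\tOm}{\tilde\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
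\DeclareMathOperator{\cof}{cof}

\title[Plastic plates with arbitrarily weak hardening]{Plastic plate models as $\Gamma$-limits of 3D finite elastoplasticity with arbitrarily weak hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the $\Gamma$-limit of the finite elastoplastic energy of a plate of thickness $\ep$ at the scaling $\ep^{2\alpha-2}$, $\alpha\ge3$, when the hardening energy is multiplied by an arbitrary modulus $\delta_\ep\to0$, possibly equal to zero. The limit is a perfectly plastic Von K\'arm\'an or linear plate model. Its dissipation is given by a cell formula depending on $\lambda=\lim\delta_\ep/\ep^{\alpha-1}$. The effective potential coincides with the original one exactly when $\lambda$ reaches a finite critical value. No constitutive assumption is added to those used by Davoli for a fixed modulus. In particular, the elastic energy is infinite for nonpositive determinant and has no prescribed growth from above. The main tool is a truncation theorem in the class of bi-Lipschitz homeomorphisms.
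\end{abstract}
\maketitle

\section{Introduction}

Friesecke, James and M\"uller \cite{FJM,FJM2} derived a hierarchy of plate theories from nonlinear elasticity by $\Gamma$-convergence. Davoli \cite{D1} extended its low energy part to finite plasticity, building on the linearization theorem of Mielke and Stefanelli \cite{MS}. She obtained elastoplastic plate models of Von K\'arm\'an and of linear type. The corresponding evolutions are studied in \cite{D2}, and rods in the bending regime in \cite{NR}. In these works hardening is as strong as elasticity, so that the plastic strain is as small in $L^2$ as the elastic one. Perfectly plastic plates were derived by Davoli and Mora \cite{DM}, and limits of vanishing hardening are considered in \cite{JS,BVZ}, but there the starting model is geometrically linear.

In this paper we remove the restriction on the strength of hardening from the main theorem of \cite{D1}. Let $\ep$ be the thickness, $\alpha\ge3$ and $\eta:=\ep^{\alpha-1}$. On the rescaled plate $\Omega=\omega\times(-\frac12,\frac12)$ we consider
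\begin{equation}\label{en}
\J^\ep(y,P):=\frac1{\eta^2}\int_\Omega W_{el}(\nep y\,P^{-1})\,dx+\frac{\delta_\ep}{\eta^2}\int_\Omega W_{hard}(P)\,dx+\frac1\eta\int_\Omega D(P^{\ep,0},P)\,dx .
\end{equation}
Here $y$ is the deformation, $P^{\ep,0}$ is a preexisting plastic strain, and $D$ is the dissipation distance generated by a potential $H$. As in \cite{MS,D1}, the plastic strain $P$ takes values in a fixed compact neighbourhood $K$ of the identity in $SL(3)$. The case treated in \cite{D1} is $\delta_\ep=1$. We allow any sequence with
\begin{equation}\label{reg}
0\le\delta_\ep\to0,\qquad \lambda_\ep:=\delta_\ep/\eta\to\lambda\in[0,+\infty].
\end{equation}

In Theorems \ref{liminf}, \ref{limsup} and \ref{main} we show that, for every $\lambda$, the limit problem is the minimization of
\[
\J_\lambda(u,v,p)=\int_\Omega Q_2\Big(\sym Du+\frac\theta2\nabla v\otimes\nabla v-x_3D^2v-p\Big)dx+\int_{\Omega\cup\Gamma_d}h_\lambda\big(p-(p^0)'\big),
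\]
where $\theta=1$ for $\alpha=3$ and $\theta=0$ for $\alpha>3$. The in-plane displacement $u$ has bounded deformation, the deflection $v$ has bounded Hessian, and $p$ is a measure. Slip lines and hinges may form, also on the clamped boundary $\Gamma_d$. The function $h_\lambda$ is the plane stress reduction of an effective potential $H_\lambda\le H$, which is convex, one-homogeneous and independent of $W_{el}$. There is $\lambda_*<\infty$ such that $H_\lambda=H$ if and only if $\lambda\ge\lambda_*$. Below this value the yield stress is lowered by plastic strains of order one on small sets. For a Tresca material we compute $H_\lambda$ and $\lambda_*$ in closed form (Theorem \ref{tresca}).

For compactness, the energy controls $\dist(\nep y,SO(3))$ at order $\eta$ only in $L^1$. We therefore correct the rotations given by \cite{FJM} by means of the Korn--Poincar\'e inequality in $BD$; a related use of that inequality is made in \cite{FMZ}. For $\alpha=3$ the rescaled rotations can concentrate in $L^2$, and we use Lions' argument \cite{L} to show that this happens only at countably many points.

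The main difficulty is the upper bound for $\lambda<\lambda_*$. Localizing a microstructure by a cut-off destroys the sign of the determinant and makes the elastic energy infinite. Lipschitz truncation \cite{Z,FJM} does not restore the sign. In the plane, a cut-off for bi-Lipschitz maps was given in \cite{BK}. We prove in Theorem \ref{trunc} that a compactly supported perturbation of the identity of $\R^3$, with gradient close in $L^2$ to a compact subset of $SL(3)$, agrees outside a small set with a uniformly bi-Lipschitz homeomorphism. The proof combines a blow-up argument with Sullivan's extension theorem \cite{S} and the gluing scheme of Tukia and V\"ais\"al\"a \cite{TV1,TV2}. The resulting maps are inserted by composition, as in Conti and Dolzmann \cite{CD}. Many of them have to be composed, and a stopping rule prevents their large strains from overlapping.

Section \ref{prel} contains the setting. In Section \ref{eff} we prove the truncation theorem and study $H_\lambda$. Sections \ref{comp} and \ref{rec} contain the lower and the upper bound. In Section \ref{fin} we deduce the main theorem and discuss examples.

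\section{Preliminaries and setting of the problem}\label{prel}

Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain. Let $\gamma_d\subset\partial\omega$ be a nonempty finite union of disjoint nontrivial closed arcs, and set $\Gamma_d:=\gamma_d\times(-\frac12,\frac12)$. We write $x=(x',x_3)$ and $\nep y=(\partial_1y\,|\,\partial_2y\,|\,\ep^{-1}\partial_3y)$. The set of matrices with positive determinant is $\mpl$, and $\md$ is the space of symmetric trace-free matrices. We denote by $F_D$ the orthogonal projection of $F$ onto $\md$, and by $F'$ its upper left $2\times2$ block. Note that $\sqrt\eta/\ep\le1$ and $\sqrt\eta/\ep\to\theta$. We shall often use the elementary estimates
\begin{equation}\label{lin}
|\sym F-\sqrt{F^TF}|\le C|F-Id|^2,\qquad|\sqrt{F^TF}-Id|\le\dist(F,SO(3)).
\end{equation}
The following constitutive assumptions are all implied by those of \cite{D1}.

\medskip\noindent{\bf Elastic energy.}
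The density $W_{el}$ is finite and continuous on $\mpl$ and equals $+\infty$ elsewhere. It satisfies $W_{el}(RF)=W_{el}(F)$ for $R\in SO(3)$, and
\[
W_{el}(F)\ge c\dist^2(F,SO(3)),\qquad W_{el}(Id+F)=Q(F)+o(|F|^2)
\]
for a quadratic form $Q$. Then $Q(F)=Q(\sym F)\ge c|\sym F|^2$, and
\begin{equation}\label{wup}
W_{el}\le C\dist^2(\cdot,SO(3))\quad\text{on each compact subset of }\mpl.
\end{equation}
For $\zeta\in\M^{2\times2}_{\rm sym}$ let $\mathbb A\zeta$ be the minimizer of $Q$ in $\{e\in\ms:e'=\zeta\}$, and set $Q_2(\zeta):=Q(\mathbb A\zeta)$.

\medskip\noindent{\bf Hardening.}
The set $K\subset SL(3)$ is compact, with $Id$ in its relative interior. The function $W_{hard}$ is Borel and satisfies $c|P-Id|^2\le W_{hard}(P)\le C|P-Id|^2$ on $K$. The constraint $P\in K$ is kept also when $\delta_\ep=0$.

\medskip\noindent{\bf Dissipation.}
The potential $H$ is convex and positively one-homogeneous, with $c|q|\le H(q)\le C|q|$ on $\md$ and $H=+\infty$ elsewhere. For $P_1,P_2\in SL(3)$ set
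\[
D(P_1,P_2):=\inf\Big\{\int_0^1H(\dot\gamma\gamma^{-1})\,dt:\ \gamma\in C^1([0,1];\mpl),\ \gamma(0)=Id,\ \gamma(1)=P_2P_1^{-1}\Big\}.
\]
This function is finite and continuous, and satisfies the triangle inequality (see \cite{M,D1}). Clearly $D(P,\exp(q)P)\le H(q)$ for $q\in\md$.

\begin{lem}\label{dlem}
On each compact subset of $SL(3)$ one has $|P-Id|\le CD(Id,P)$. If $R\in SO(3)$, $P\in K$ and $X=RP-Id$, then
\begin{equation}\label{dest}
|\sym X|\le|P-Id|+C|X|^2,\qquad H(X_D)\le D(Id,P)+C|X|^2 .
\end{equation}
\end{lem}
\begin{proof}
Let $d=D(Id,P)$. Along a path of cost $l$, Gronwall's lemma gives $|\gamma-Id|\le e^{Cl}-1$. Hence $|P-Id-\int_0^1\dot\gamma\gamma^{-1}|\le Cl(e^{Cl}-1)$. Let $l\downarrow d$, and recall that $d$ is bounded on compact sets. We obtain $|P-Id|\le Cd$ and, by Jensen's inequality, a matrix $q\in\md$ with $H(q)\le d$ and $|P-Id-q|\le Cd^2$.

The first estimate in \eqref{dest} follows from \eqref{lin}. For the second we may assume $d\le H(X_D)\le C|X|$. Applying \eqref{lin} to $RP$ and to $P$ then gives $\sym X=q+O(|X|^2)$.
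\end{proof}

\noindent{\bf Formulation of the problem.}
Given $u^0\in W^{1,\infty}(\omega;\R^2)$ and $v^0\in W^{2,\infty}(\omega)$, extended to $\R^2$ with the same regularity, let
\[
\phi^\ep(x):=\big(x'+\eta(u^0-x_3\nabla v^0),\ \ep x_3+\tfrac\eta\ep v^0\big).
\]
The functional \eqref{en} is defined on the class $\A_\ep$ of pairs $(y,P)\in W^{1,2}(\Omega;\R^3)\times L^\infty(\Omega;K)$ with $y=\phi^\ep$ on $\Gamma_d$. We assume \eqref{reg}, and
\begin{equation}\label{p0}
P^{\ep,0}=Id+\eta p^{\ep,0}\in SL(3),\quad\|p^{\ep,0}\|_{L^\infty}\le C,\quad p^{\ep,0}\to p^0\text{ in }L^1,\quad p^0\in L^\infty(\Omega;\md).
\end{equation}
With a pair $(y^\ep,P^\ep)$ of finite energy we associate the displacements
\[
u^\ep:=\frac1\eta\int_{-1/2}^{1/2}\big((y^\ep_1,y^\ep_2)-x'\big)\,dx_3,\qquad v^\ep:=\frac\ep\eta\int_{-1/2}^{1/2}y_3^\ep\,dx_3 .
\]
The scaled elastic strain $e^\ep\in L^2(\Omega;\ms)$ is defined by the polar decomposition
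\[
\nep y^\ep(P^\ep)^{-1}=R^\ep_{el}(Id+\eta e^\ep).
\]

\begin{oss}
Unlike \cite[Theorem 5.1]{D1}, we do not require $p^{\ep,0}\in\md$. By the arithmetic--geometric mean inequality, that condition together with \eqref{p0} would force $p^{\ep,0}=0$ for small $\ep$.
\end{oss}

\noindent{\bf Classical tools.}
For the basic properties of the spaces $BD$ and $BH$ we refer to \cite{T}. We also use the following three results.

\begin{teo}[{\cite[Theorem 3.1]{FJM}}]\label{fjm}
Let $U\subset\R^3$ be a bounded connected Lipschitz domain. Every $y\in W^{1,2}(U;\R^3)$ admits $R\in SO(3)$ with $\|\nabla y-R\|_{L^2}\le C\|\dist(\nabla y,SO(3))\|_{L^2}$. The constant depends only on $U$ and is invariant under dilations.
\end{teo}

\begin{teo}[Reshetnyak; see {\cite[Chapters I and II]{R}}]\label{resh}
Let $f:\R^3\to\R^3$ be Lipschitz, with $\nabla f$ a.e.\ in a compact subset of $\mpl$. Then $f$ is open and discrete, and has positive local index at every point. If $f$ is bijective, then $f^{-1}\in W^{1,3}_{loc}$ and $\nabla(f^{-1})=(\nabla f)^{-1}\circ f^{-1}$ a.e.
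\end{teo}
In particular, such a map is a bi-Lipschitz homeomorphism if, for every $z$, $\deg(f,B(0,r),z)=1$ for all large $r$.

\begin{teo}[Sullivan \cite{S}; quantitative form in {\cite[Section 3]{TV1}}]\label{sull}
Let $U\subset\R^3$ be open, let $B\subset U$ be compact, and let $\beta>0$. There exist $\beta'>0$ and, for each $L\ge1$, a constant $L'$ with the following property. Every locally $L$-bi-Lipschitz embedding $k:U\to\R^3$ with $|k-id|\le\beta'$ agrees on $B$ with an $L'$-bi-Lipschitz homeomorphism $\tilde k$ of $\R^3$ such that $|\tilde k-id|\le\beta$.
\end{teo}
Instead of injectivity of $k$ it suffices to assume that $k$ preserves orientation. Indeed, fix an open set $U'$ with $B\subset U'\Subset U$. For small $\beta'$ the degree of $k$ at the points of $k(U')$, computed on a slightly larger set, is one. Hence $k$ is injective on $U'$.

\section{Bi-Lipschitz truncation and the effective dissipation}\label{eff}

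\begin{teo}\label{trunc}
Let $\Sigma\subset SL(3)$ be compact, with $Id\in\Sigma$. There is $\Lambda=\Lambda(\Sigma)$ with the following property. Let $y\in W^{1,2}_{loc}(\R^3;\R^3)$ equal the identity outside a bounded set. Then there is a $\Lambda$-bi-Lipschitz homeomorphism $\psi$ of $\R^3$, equal to the identity outside a bounded set, such that
\[
|\{\psi\ne y\}|+\int_{\R^3}|\nabla\psi-\nabla y|^2\,dx\le\Lambda\int_{\R^3}\dist^2(\nabla y,\Sigma)\,dx .
\]
\end{teo}
\begin{proof}
Let $L$ be the largest operator norm of an element of $\Sigma$. Let $\mathcal H$ be the family of orientation preserving $L^2$-bi-Lipschitz homeomorphisms of $\R^3$. Denote by $\mathcal M$ the maximal operator, and set
\[
d:=\dist(\nabla y,\Sigma),\qquad\Delta_y(x,r):=\inf_{h\in\mathcal H}\frac1r\fint_{B(x,r)}|y-h| .
\]

\emph{Step 1. For every $\beta>0$ there is $\gamma>0$, independent of $y$, such that $\mathcal M(d^2)(x)\le\gamma$ implies $\Delta_y(x,r)\le\beta$ for all $r>0$.}

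We may take $\beta$ small in terms of $L$. Suppose that the claim fails for $y_n$, $x_n$ with $\mathcal M(d_n^2)(x_n)\to0$. Comparison with the identity shows that $\Delta_{y_n}(x_n,r)\to0$ as $r\to\infty$. Thus there is $r_n$ with $\Delta_{y_n}(x_n,r_n)>\beta$ and $\Delta_{y_n}(x_n,r)\le\beta$ for all $r\ge2r_n$. By translating and rescaling we may assume $x_n=0$ and $r_n=1$.

Then $d_n\to0$ in $L^2_{loc}$. After subtracting constants, a subsequence of $(y_n)$ converges weakly in $W^{1,2}_{loc}$ to a map $f$, which is $L$-Lipschitz by convexity. On each ball, $y_n$ agrees outside a set of vanishing measure with a uniformly Lipschitz map \cite[Proposition A.1]{FJM}. The weak continuity of the determinant therefore gives $\det\nabla f=1$. Moreover,
\[
\Delta_f(0,1)\ge\beta,\qquad\Delta_f(0,r)\le\beta\quad\text{for }r\ge2 .
\]
Since $f$ and the elements of $\mathcal H$ are uniformly Lipschitz, for each $r\ge2$ there is $h\in\mathcal H$ with $|f-h|\le C\beta^{1/4}r$ on $B(0,r)$. On $\partial B(0,r)$ we have $|h-h(0)|\ge r/L^2$. Hence, for every $z$ and all large $r$,
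\[
\deg(f,B(0,r),z)=\deg(h,B(0,r),h(0))=1 .
\]
By Theorem \ref{resh}, $f$ is a homeomorphism. The operator norm of $(\nabla f)^{-1}$ is at most $L^2$, so $f\in\mathcal H$. This contradicts $\Delta_f(0,1)\ge\beta$.

\emph{Step 2. Gluing.}
The number $\beta$ will be fixed at the end of this step. Take $\gamma$ from Step 1, so small that the closed $\sqrt\gamma$-neighbourhood of $\Sigma$ lies in $\mpl$. The set $O:=\{\mathcal M(d^2)>\gamma\}$ is open and bounded, and $|O|\le C\gamma^{-1}\int d^2$.

For a cube $S$ of side $\ell_S$, let $tS$ be the concentric open cube of side $t\ell_S$. Take a Whitney decomposition of $O$ into dyadic cubes with $20\ell_S\le\dist(S,\R^3\setminus O)\le C\ell_S$. Cubes with $4S\cap4S'\ne\emptyset$ have comparable sides. Applying Step 1 at a point of $\R^3\setminus O$ nearest to $S$, we find $h_S\in\mathcal H$ such that
\begin{equation}\label{hs}
\fint_{4S}|y-h_S|\le C\beta\ell_S,\qquad\text{and hence}\qquad|h_S-h_{S'}|\le C\beta^{1/4}\ell_S\ \text{ on }3S\cap3S'.
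\end{equation}
Colour the cubes with a universal number $n$ of colours, so that the sets $4S$ of each colour are disjoint. Fix $3>t_1>\dots>t_n>1$. Let $V_i$ be the union of the sets $t_iS$ over all cubes of colour at most $i$; thus $V_n=O$. We construct orientation preserving, locally $L_i$-bi-Lipschitz maps $\psi_i:V_i\to\R^3$ such that
\begin{equation}\label{ind}
|\psi_i-h_S|\le\beta_i\ell_S\quad\text{on }V_i\cap3S,\text{ for every cube }S.
\end{equation}

Put $\psi_1:=h_S$ on $t_1S$ for the cubes of colour $1$. Suppose $\psi_i$ is given, and let $V_i'$ be the union of the sets $t_{i+1}S'$ over the cubes of colour at most $i$. For $S$ of colour $i+1$, apply Theorem \ref{sull}, rescaled by $\ell_S$, with
\[
k=h_S^{-1}\circ\psi_i,\qquad U=V_i\cap3S,\qquad B=\overline{V_i'\cap t_{i+1}S}.
\]
If $B=\emptyset$ take $\tilde k=id$. Define $\psi_{i+1}:=h_S\circ\tilde k$ on $t_{i+1}S$, and $\psi_{i+1}:=\psi_i$ on $V_i'$. These definitions agree on overlaps.

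Up to translations and dilations only finitely many pairs $(U,B)$ can occur, and the list does not depend on $y$. By \eqref{hs}, any prescribed $\beta_{i+1}>0$ is therefore achieved in \eqref{ind} if $\beta_i$ and $\beta$ are small enough, independently of $L_i$. We set $\beta_n=1$ and choose $\beta_{n-1},\dots,\beta_1,\beta$ in this order. Theorem \ref{sull} then determines $L_1,\dots,L_n$. All these constants depend only on $\Sigma$.

\emph{Step 3. Conclusion.}
Set $\psi:=\psi_n$ in $O$ and $\psi:=y$ elsewhere, using the precise representative of $y$. Outside $O$ we have $\mathcal M|\nabla y|\le C$. Hence $y$ is $C$-Lipschitz on $\R^3\setminus O$, and $\fint_{B(x,r)}|y-y(x)|\le Cr$ for $x\notin O$. By \eqref{hs} and \eqref{ind}, $|\psi(z)-y(x)|\le C|z-x|$ whenever $z\in O$ and $x$ is a point of $\R^3\setminus O$ nearest to $z$. Together with the local Lipschitz bound in $O$, this shows that $\psi$ is Lipschitz on $\R^3$.

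Almost everywhere outside $O$ we have $\nabla\psi=\nabla y$ and $d\le\sqrt\gamma$. Thus $\nabla\psi$ lies a.e.\ in a compact subset of $\mpl$ depending only on $\Sigma$. Since $\psi$ is the identity outside a bounded set, Theorem \ref{resh} shows that it is uniformly bi-Lipschitz. Finally, $|\nabla\psi-\nabla y|\le(C+d)1_O$, which gives the estimate.
\end{proof}

We now define the effective dissipation. For $0\le\lambda<\infty$ and $P\in K$ let
\[
\Phi_\lambda(P):=D(Id,P)+\lambda W_{hard}(P).
\]
A \emph{configuration} is a triple $(\varphi,R,P)$. Here $\varphi\in W^{1,2}(\R^3;\R^3)$ has compact support, while $R:\R^3\to SO(3)$ and $P:\R^3\to K$ are measurable and equal to $Id$ outside a bounded set. We write
\[
X:=RP-Id,\quad Y:=\nabla\varphi-X,\qquad\sa:=\int\Phi_\lambda(P),\quad\sbb:=\int|Y|^2,\quad\sq:=\int\sym X .
\]
Note that $\int\sym Y=-\sq$. For $q\in\ms$ we define
\begin{equation}\label{cell}
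H_\lambda(q):=\inf\big\{\liminf_n\sa_n:\ \sbb_n\to0,\ \sq_n\to q\big\},
\end{equation}
where the infimum is over sequences of configurations. We set $H_\infty:=H$ and
\[
h_\lambda(\zeta):=\min\{H_\lambda(q):q\in\md,\ q'=\zeta\},\qquad\zeta\in\M^{2\times2}_{\rm sym}.
\]

Apply Theorem \ref{trunc} with $\Sigma=SO(3)K$, and replace $\varphi$ by $\psi-id$. This leaves $\sa$ and $\sq$ unchanged and multiplies $\sbb$ at most by a constant. Thus in \eqref{cell} we may assume that the maps $id+\varphi_n$ are $\Lambda$-bi-Lipschitz homeomorphisms. We call such configurations \emph{regular}.

\begin{prop}\label{prop}
The function $H_\lambda$ is convex, positively one-homogeneous, and equal to $+\infty$ outside $\md$. On $\md$ it satisfies $c|q|\le H_\lambda(q)\le H(q)$, and it is continuous and nondecreasing in $\lambda$. There is $\lambda_*\in[0,\infty)$ such that $H_\lambda=H$ if and only if $\lambda\ge\lambda_*$. Finally, for $\lambda<\infty$ and $\kappa>0$ there is $C_\kappa$ such that every configuration satisfies
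\begin{equation}\label{key}
h_\lambda(\sq')\le(1+\kappa)\sa+C_\kappa\sbb .
\end{equation}
\end{prop}
\begin{proof}
Dilations multiply $(\sa,\sbb,\sq)$ by an arbitrary positive factor. Placing two configurations side by side adds these triples. Hence $H_\lambda$ is positively one-homogeneous and convex. To see that $H_\lambda\le H$, take $\varphi=0$, $R=Id$, and $P=\exp(sq)$ on a cube of volume $1/s$, and let $s\to0$.

Apply Theorem \ref{fjm} to $id+\varphi$ on a cube which contains the support of $\varphi$ and has at least twice its volume. Together with Lemma \ref{dlem} this gives
\begin{equation}\label{mom}
\int|\nabla\varphi|^2+|X|^2\le C\int|P-Id|^2+C\sbb\le C(\sa+\sbb),\qquad|\sq|\le\int|\sym X|\le C(\sa+\sbb).
\end{equation}
So $H_\lambda(q)\ge c|q|$. For a regular configuration $Y$ is bounded, and therefore
\[
0=\int\big(\det(RP+Y)-1\big)=-\tr\sq+O\Big(\int|X||Y|+|Y|^2\Big).
\]
Hence $H_\lambda(q)<\infty$ implies $\tr q=0$.

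For $\lambda\le\lambda'<\infty$ we have $\Phi_\lambda\le\Phi_{\lambda'}\le(1+C(\lambda'-\lambda))\Phi_\lambda$. This gives monotonicity and continuity. By \eqref{dest} and \eqref{mom},
\[
H(\sq_D)\le\int H(X_D)\le\int D(Id,P)+C\int W_{hard}(P)+C\sbb ,
\]
so $H_\lambda=H$ for $\lambda\ge C$. The existence of $\lambda_*$ follows.

If \eqref{key} fails, then after dilation there are configurations with $1=h_\lambda(\sq_n')>(1+\kappa)\sa_n+n\sbb_n$. By \eqref{mom}, $\sq_n\to q$ along a subsequence. Then $1=h_\lambda(q')\le H_\lambda(q)\le(1+\kappa)^{-1}$, a contradiction.
\end{proof}

\section{Compactness results and liminf inequality}\label{comp}

Let $u\in BD(\omega)$, and let $v\in BH(\omega)$, that is, $v\in W^{1,1}(\omega)$ and $\nabla v\in BV(\omega;\R^2)$. Recall that then $u,\nabla v\in L^2$. We define a measure on $\Omega\cup\Gamma_d$ by
\[
\cE(u,v):=\begin{cases}\sym Du+\frac\theta2\nabla v\otimes\nabla v-x_3D^2v&\text{in }\Omega,\\
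\big(u^0-u-x_3(\nabla v^0-\nabla v)\big)\odot\nu_{\partial\omega}\,\mathcal H^2&\text{on }\Gamma_d,\end{cases}
\]
where $a\odot b=\sym(a\otimes b)$. Let $\A$ be the class of triples $(u,v,p)$ such that $v=v^0$ on $\gamma_d$, $p$ is a bounded $\M^{2\times2}_{\rm sym}$-valued measure on $\Omega\cup\Gamma_d$, and $\cE(u,v)-p\in L^2(\Omega)$. On $\A$ we set
\[
\J_\lambda(u,v,p):=\int_\Omega Q_2(\cE(u,v)-p)\,dx+\int_{\Omega\cup\Gamma_d}h_\lambda\big(p-(p^0)'\big).
\]
As usual, for a measure $\pi$ we write $h_\lambda(\pi)$ for $h_\lambda(d\pi/d|\pi|)\,|\pi|$.

We need the following refinement of Theorem \ref{fjm}.

\begin{lem}\label{rig}
Let $U$ and $y$ be as in Theorem \ref{fjm}. Set $d=\dist(\nabla y,SO(3))$ and $a=\int_U(d+d^2)$. There are $R\in SO(3)$ and $c\in\R^3$ such that $w:=R^Ty-x-c$ satisfies
\[
\|\nabla w\|_{L^2}^2+\|w\|_{L^1}+\Big|\int_U\nabla w\Big|\le Ca,\qquad\|w\|^2_{L^2}\le Ca^{7/5}.
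\]
The constant depends only on the diameter and the Lipschitz character of $U$.
\end{lem}
\begin{proof}
Theorem \ref{fjm} gives $R_0$ such that $z=R_0^Ty-x$ satisfies $\|\nabla z\|_{L^2}^2\le Ca$. By \eqref{lin}, $\|\sym\nabla z\|_{L^1}\le Ca$. Let $A$ be the skew part of $\fint\nabla z$. The Korn--Poincar\'e and trace inequalities in $BD$ give $\|z-Ax-c_0\|_{L^1}\le Ca$ for some $c_0$. Take $R=R_0\exp A$, and choose $c$ so that $w$ has mean zero. The first estimate follows from $|\exp A-Id-A|\le C|A|^2\le Ca$. The second follows from $\|w\|_{L^2}\le\|w\|_{L^1}^{2/5}\|w\|_{L^6}^{3/5}$ and Sobolev's inequality.
\end{proof}

\begin{teo}\label{liminf}
Let $(y^\ep,P^\ep)\in\A_\ep$ satisfy $\J^\ep(y^\ep,P^\ep)\le C$. There are $(u,v,p)\in\A$ and $e\in L^2(\Omega;\ms)$, with $e'=\cE(u,v)-p$, such that along a subsequence $(u^\ep,v^\ep)\to(u,v)$ in $L^1(\omega)$ and $e^\ep\deb e$ in $L^2(\Omega)$. Along this subsequence,
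\begin{align}
\int_\Omega Q_2(e')\le\int_\Omega Q(e)&\le\liminf_{\ep\to0}\frac1{\eta^2}\int_\Omega W_{el}(\nep y^\ep(P^\ep)^{-1}),\label{li1}\\
\int_{\Omega\cup\Gamma_d}h_\lambda(p-(p^0)')&\le\liminf_{\ep\to0}\frac1\eta\int_\Omega\big(D(P^{\ep,0},P^\ep)+\lambda_\ep W_{hard}(P^\ep)\big).\label{li2}
\end{align}
\end{teo}
\begin{proof}
We may assume $\lambda<\infty$. Otherwise we replace $\lambda_\ep$ by $\lambda_*$, which for small $\ep$ lowers the energy and leaves $h_\lambda$ unchanged. Subsequences are not relabelled.

\emph{Step 1. Decomposition of the gradient.}
The sequence $(e^\ep)$ is bounded in $L^2$, so we may assume $e^\ep\deb e$. Let $\chi_\ep$ be the characteristic function of $\{|e^\ep|\le\eta^{-1/2}\}$. Then $\chi_\ep e^\ep\deb e$ and
\begin{equation}\label{ellow}
\frac1{\eta^2}\int_\Omega W_{el}(Id+\eta e^\ep)\ge\int_\Omega Q(\chi_\ep e^\ep)+c\int_\Omega(1-\chi_\ep)|e^\ep|^2-o(1).
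\end{equation}
This proves \eqref{li1}.

Let $\hat P^\ep:=P^\ep(P^{\ep,0})^{-1}$. By Lemma \ref{dlem}, $\int|\hat P^\ep-Id|\le C\eta$, and therefore $\int W_{hard}(P^\ep)\le C\eta$. Set
\[
\vartheta_\ep:=\big(\eta+\|D(Id,P^{\ep,0})\|_{L^\infty}\big)^{1/2}\to0,\qquad N_\ep:=\{|\hat P^\ep-Id|>\vartheta_\ep\}.
\]
Define $\check P^\ep:=P^\ep$ on $N_\ep$ and $\check P^\ep:=\hat P^\ep$ elsewhere. For small $\ep$ this map takes values in $K$. The set $N_\ep$ has measure at most $C\eta/\vartheta_\ep$, and on it $D(Id,\check P^\ep)\le D(P^{\ep,0},P^\ep)+\vartheta_\ep^2$. Outside $N_\ep$ we have $W_{hard}(\check P^\ep)\le C\vartheta_\ep|\hat P^\ep-Id|$. Consequently,
\begin{equation}\label{check}
\int_\Omega\Phi_\lambda(\check P^\ep)\le\int_\Omega\big(D(P^{\ep,0},P^\ep)+\lambda_\ep W_{hard}(P^\ep)\big)+o(\eta).
\end{equation}
Moreover,
\begin{equation}\label{dec}
\nep y^\ep=R^\ep_{el}(\check P^\ep+\eta z^\ep),\qquad z^\ep:=e^\ep P^\ep+1_{\Omega\setminus N_\ep}\hat P^\ep p^{\ep,0}\deb e+p^0\ \text{ in }L^2 .
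\end{equation}

By pushing $\gamma_d$ slightly outwards we obtain a connected Lipschitz domain $\tom\supset\omega$ such that $\tom\cap\partial\omega$ is the relative interior of $\gamma_d$. Let $\tOm:=\tom\times(-\frac12,\frac12)$. On $\tOm\setminus\Omega$ put $y^\ep=\phi^\ep$, $P^\ep=P^{\ep,0}=Id$ and $p^0=0$. There $\nep\phi^\ep-Id$ is the sum of a skew matrix of order $\eta/\ep\le\sqrt\eta$ and a term of order $\eta$. Thus $e^\ep$ remains bounded in $L^2$, and we may assume that \eqref{dec} holds in $\tOm$. For $d^\ep:=\dist(\nep y^\ep,SO(3))$ we obtain
\[
\int_{\tOm}d^\ep+(d^\ep)^2\le C\eta .
\]

\emph{Step 2. Compactness.}
Since $\tom$ is Lipschitz, there are a partition of unity $(\zeta_j)$ on $\tom$ with $|\nabla\zeta_j|\le C/\ep$, and domains $V_j\subset\tom$, with the following properties. The $V_j$ have bounded overlap and diameter at most $L\ep$. The sets $\ep^{-1}V_j$ are uniformly Lipschitz. If $x'\in\operatorname{supp}\zeta_j$, then $\tom\cap B(x',2\ep)\subset V_j$. (Take squares in the interior and subgraphs at the boundary.)

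Let $\mu^\ep$ be the measure on $\tom$ with density $\eta^{-1}\int(d^\ep+(d^\ep)^2)\,dx_3$. We may assume that $\mu^\ep$ converges weakly$^*$ to a measure $\mu$ on $\R^2$. Set
\[
a^\ep(x'):=\frac\eta{\ep^2}\mu^\ep(B(x',L\ep)),\qquad\text{so that}\quad a^\ep\le C,\quad\int_{\tom}a^\ep\le C\eta .
\]
Apply Lemma \ref{rig}, in the unscaled variables $(x',\ep x_3)$, on each set $V_j\times(-\frac\ep2,\frac\ep2)$. We obtain rigid motions $r_j$, with rotations $R_j$, such that the mean of $|y^\ep-r_j|$ over this set is at most $C\ep a^\ep(x')$ for every $x'\in V_j$. If $x'\in\operatorname{supp}\zeta_j\cap\operatorname{supp}\zeta_k$, the two sets share a ball of radius $c\ep$, and hence $|R_j-R_k|\le Ca^\ep(x')$. The matrix field $R^\ep:=\sum\zeta_jR_j$ therefore satisfies
\begin{equation}\label{Rep}
|\nabla R^\ep|\le\frac{Ca^\ep}\ep,\qquad\int_{\tOm}|\nep y^\ep-R^\ep|^2\le C\eta,\qquad\Big|\int_{\tOm}g\,(\nep y^\ep-R^\ep)\Big|\le C_g\eta
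\end{equation}
for $g\in C^1_c(\tOm)$. The last estimate follows by integrating $\sum_j\int g\zeta_j\nep(y^\ep-r_j)$ by parts.

By the embedding $W^{1,1}(\tom)\subset L^2(\tom)$, the field $R^\ep$ is within $C\eta/\ep\le C\sqrt\eta$ of its mean in $L^2$. Since $|\nep y^\ep-Id|\le C\sqrt\eta$ on $\tOm\setminus\Omega$, we conclude that
\begin{equation}\label{near}
\int_{\tOm}|\nep y^\ep-Id|^2+|R^\ep-Id|^2\le C\eta,\qquad\int_{\tOm}|\sym\nep y^\ep-Id|\le C\eta ,
\end{equation}
where the second bound uses \eqref{lin}. Consider
\[
U^\ep:=\eta^{-1}\big(y_1^\ep-x_1,\ y^\ep_2-x_2,\ \ep(y_3^\ep-\ep x_3)\big).
\]
By \eqref{near}, $\sym\nabla U^\ep$ is bounded in $L^1$ and its third column tends to zero. Outside $\Omega$, $U^\ep$ does not depend on $\ep$. So $(U^\ep)$ is bounded in $BD(\tOm)$, and a subsequence converges in $L^1$. As in \cite{DM}, the vanishing of the third column means that the limit has the form $(u-x_3\nabla v,v)$, with $u\in BD(\tom)$ and $v\in BH(\tom)$.

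It follows that $(u^\ep,v^\ep)\to(u,v)$ in $L^1$. Outside $\omega$ we have $(u,v)=(u^0,v^0)$, so $v=v^0$ on $\gamma_d$. Define on $\tOm$ the measure
\[
\pi:=\sym Du+\tfrac\theta2\nabla v\otimes\nabla v-x_3D^2v-e'-(p^0)'.
\]
Its restriction to $\Omega\cup\Gamma_d$ is $p-(p^0)'$, where $p:=\cE(u,v)-e'$.

\emph{Step 3. Concentrations.}
Call a bounded sequence in $L^1(\tom)$ \emph{negligible} if every weak$^*$ limit point of its absolute values is a purely atomic measure on $\tom$. Sums of negligible sequences are negligible. If $(f_\ep^2)$ is negligible and $(g_\ep)$ is bounded in $L^2$, then $(f_\ep g_\ep)$ is negligible.

As in \cite{L}, we use that a measure $\nu$ is purely atomic if $\nu(B)\le C\mu(B)^s$ for some $s>1$ and all Borel sets $B$. To see this, split the complement of the atoms of $\mu$ into $n$ sets of equal $\mu$-measure and let $n\to\infty$.

We have $a^\ep(x')\le\mu^\ep(B(x',L\ep))$, and $a^\ep/\eta$ converges weakly$^*$ to a constant multiple of $\mu$. So the criterion applies with $s=7/5$, and
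\begin{equation}\label{neg}
(a^\ep)^{7/5}/\eta\quad\text{and}\quad(a^\ep)^2/\eta\quad\text{are negligible.}
\end{equation}

The fields $A^\ep:=(R^\ep-Id)/\sqrt\eta$ are bounded in $L^2$ and satisfy $|\nabla A^\ep|\le Ca^\ep/\eta$. Thus $A^\ep\to A$ in $L^1$, with $|DA|\le C\mu$. For $g\in C^1_c(\tom)$, Sobolev's inequality gives
\[
\limsup_{\ep\to0}\|g(A^\ep-A)\|_{L^2}\le C\int|g|\,d\mu .
\]
By the criterion with $s=2$, the sequence $|A^\ep-A|^2$ is negligible. By \eqref{Rep}, $A$ is the distributional limit of $(\nep y^\ep-Id)/\sqrt\eta$. Its first two columns are therefore $\theta\,\partial_iv\,e_3$, $i=1,2$, and
\begin{equation}\label{ata}
(A^TA)'=\theta\,\nabla v\otimes\nabla v .
\end{equation}

\emph{Step 4. The plastic strain in a layer.}
We may assume that $\eta^{-1}|\nep y^\ep-Id|^2$ converges weakly$^*$ to a measure. Fix an interval $I\Subset(-\frac12,\frac12)$ such that this measure does not charge $\R^2\times\partial I$. From now on constants may depend on $I$.

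For each $\ep$ take any grid of squares of side $|I|\ep$, and keep the squares $S$ contained in $\tom$. In unscaled variables $S\times I$ is a cube. Let $R_S$ and $w_S$ be given by Lemma \ref{rig} on this cube. As in Step 2, $|R_S-R^\ep|\le Ca^\ep$ on $S$. By Step 3, the function equal to $|(R_S-Id)/\sqrt\eta-A|^2$ on each $S$ is negligible.

On $S\times I$ set $X^\ep:=R_S^TR^\ep_{el}\check P^\ep-Id$. Define
\[
\xi^\ep:=\frac1{\eta|S|}\int_{S\times I}(\sym X^\ep)'\,dx\quad\text{on }S,
\]
and $\xi^\ep:=0$ outside the squares. By \eqref{dec},
\begin{align*}
\sym X^\ep={}&(\sym\nep y^\ep-Id)+\tfrac12(R_S-Id)^T(R_S-Id)\\
&+\sym\big((R_S-Id)^T(\nep y^\ep-R_S)\big)-\eta\sym(R_S^TR^\ep_{el}z^\ep).
\end{align*}
We divide by $\eta$ and consider the $2\times2$ blocks of the four terms.
\begin{itemize}
\item The first is $(\sym\nabla U^\ep)'$, and $U^\ep$ converges in $L^1$.
\item The second differs from $\frac12(A^TA)'$ by a negligible sequence.
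\item By Lemma \ref{rig}, the mean of the third over $S\times I$ is bounded by $C|R_S-Id|a^\ep/\eta$. This is negligible by \eqref{neg}.
\item The fourth converges weakly in $L^2_{loc}$ to $-(e+p^0)'$. Indeed, $R_S^TR^\ep_{el}\to Id$ in measure by \eqref{dec} and \eqref{near}.
\end{itemize}
In view of \eqref{ata}, $(\xi^\ep)$ is bounded in $L^1$, and each of its weak$^*$ limit points is the sum of $\pi_I:=\pi(\,\cdot\times I)$ and a purely atomic measure. The measure $\pi_I$ has no atoms, since $\sym Du$ and $D^2v$ have none.

\emph{Step 5. Proof of \eqref{li2}.}
Fix $\kappa>0$ and $t\in(0,\frac14)$. In each unscaled cube take a cut-off function $\zeta$ which vanishes on the boundary, equals one outside a boundary layer of relative width $t$, and satisfies $|\nabla\zeta|\le C/(t\ep)$. The triple $(\zeta w_S,R_S^TR^\ep_{el},\check P^\ep)$, extended by $(0,Id,Id)$, is a configuration with
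\[
Y=\eta R_S^TR^\ep_{el}z^\ep-(1-\zeta)\nabla w_S+w_S\otimes\nabla\zeta .
\]
By \eqref{key} and Lemma \ref{rig}, on $S$ we have
\begin{equation}\label{loc}
h_\lambda(\xi^\ep)\le\frac{1+\kappa}{\eta|S|}\int_{S\times I}\Phi_\lambda(\check P^\ep)+\frac{C_\kappa}{|S|}\int_{S\times I}\Big(\eta|z^\ep|^2+1_{\{\zeta\ne1\}}\frac{|\nep y^\ep-R_S|^2}\eta\Big)+C_{\kappa,t}\frac{(a^\ep)^{7/5}}\eta .
\end{equation}

To estimate the middle term we use $|\nep y^\ep-R_S|^2\le2|\nep y^\ep-Id|^2+2|R_S-Id|^2$. The integral of $\eta^{-1}|R_S-Id|^2$ over all boundary layers is at most $Ct$. By averaging over translations, we can choose the grid so that the integral of $\eta^{-1}|\nep y^\ep-Id|^2$ over the lateral layers is also at most $Ct$. By the choice of $I$, the upper limit of its integral over the top and bottom layers tends to zero with $t$. Hence the integral over $\tom$ of the middle term in \eqref{loc} has upper limit at most $C_\kappa m(t)$, where $m(t)\to0$ as $t\to0$.

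We pass to weak$^*$ limits in \eqref{loc}, using the convexity of $h_\lambda$. We then discard the countable set carrying the atomic parts. By Step 4 and \eqref{neg},
\[
\int_{\tom}h_\lambda(\pi_I)\le(1+\kappa)\liminf_{\ep\to0}\frac1\eta\int_{\tom\times I}\Phi_\lambda(\check P^\ep)+C_\kappa m(t).
\]
Let $t\to0$ and then $\kappa\to0$. Finally, sum over finite families of disjoint intervals $I$ as in Step 4, chosen to exhaust $(-\frac12,\frac12)$ with mesh tending to zero. The measures $\sum_I\pi_I\otimes|I|^{-1}1_I\,dx_3$ converge weakly$^*$ to $\pi$. By lower semicontinuity,
\[
\int_{\tOm}h_\lambda(\pi)\le\liminf_{\ep\to0}\frac1\eta\int_{\Omega}\Phi_\lambda(\check P^\ep).
\]
Together with \eqref{check} this gives \eqref{li2}.
\end{proof}

\section{Construction of the recovery sequence}\label{rec}

\begin{teo}\label{limsup}
For every $(u,v,p)\in\A$ there are $(y^\ep,P^\ep)\in\A_\ep$, with $y^\ep$ bi-Lipschitz for small $\ep$, such that $(u^\ep,v^\ep)\to(u,v)$ in $L^1(\omega)$ and
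\[
\limsup_{\ep\to0}\J^\ep(y^\ep,P^\ep)\le\J_\lambda(u,v,p).
\]
\end{teo}

The proof uses three lemmas. The first concerns relaxation at fixed $\ep$. For $P^0\in SL(3)$ and $G\in\mpl$ let
\[
f_\ep(P^0,G):=\inf_{P\in K}\Big\{\frac1{\eta^2}W_{el}(GP^{-1})+\frac1\eta D(P^0,P)+\frac{\lambda_\ep}\eta W_{hard}(P)\Big\}.
\]
This function is continuous, being the infimum of a locally equicontinuous family. Given a cube $U$ and a bi-Lipschitz homeomorphism $\psi$ of $\R^3$ equal to the identity outside $U$, define
\[
(T_\psi f)(P^0,G):=\min\Big\{f(P^0,G),\ \fint_Uf(P^0,G\nabla\psi)\Big\}.
\]
The operator $T_\psi$ is monotone, preserves continuity, and satisfies $T_\psi f\le f$. Let $g_\ep$ be the infimum of all the functions $T_{\psi_1}\cdots T_{\psi_n}f_\ep$. This family is directed downwards. By Lindel\"of's theorem, $g_\ep$ is therefore the pointwise limit of a decreasing sequence of its members. It follows that $g_\ep$ is frame indifferent in $G$ and that, for all $U$ and $\psi$ as above,
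\begin{equation}\label{sub}
0\le g_\ep\le f_\ep,\qquad g_\ep(P^0,G)\le\fint_Ug_\ep(P^0,G\nabla\psi).
\end{equation}

\begin{lem}\label{relax}
Fix $\ep,\beta>0$. Let $y$ be bi-Lipschitz, with $\det\nep y>0$ and $y=\phi^\ep$ on $\Gamma_d$. There is $(\tilde y,P)\in\A_\ep$, with $\tilde y$ bi-Lipschitz, such that
\[
\|\tilde y-y\|_{L^\infty}\le\beta,\qquad\J^\ep(\tilde y,P)\le\int_\Omega g_\ep(P^{\ep,0},\nep y)+\beta .
\]
\end{lem}
\begin{proof}
We work in unscaled variables. Let $f$ be continuous and let $\psi$ be as above. Approximate $(P^{\ep,0},\nabla y)$ in measure by maps $(P_n^0,G_n)$ which are constant on the cubes of a grid of size $1/n$ and take values in a fixed compact subset of $SL(3)\times\mpl$. On each cube contained in the plate, let $\Psi_n$ be either the identity or the rescaled copy of $\psi$, whichever realizes the minimum in $(T_\psi f)(P^0_n,G_n)$. Elsewhere let $\Psi_n$ be the identity.

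The maps $\Psi_n$ are uniformly bi-Lipschitz and preserve each cube. Hence
\[
(\nabla y)\circ\Psi_n-G_n=(\nabla y-G_n)\circ\Psi_n\to0\quad\text{in measure}.
\]
By the chain rule and dominated convergence,
\[
\int f\big(P^{\ep,0},\nabla(y\circ\Psi_n)\big)\to\int(T_\psi f)(P^{\ep,0},\nabla y).
\]
The maps $y\circ\Psi_n$ converge uniformly to $y$ and satisfy the same hypotheses as $y$.

By monotone convergence, some function $T_{\psi_1}\cdots T_{\psi_m}f_\ep$ has integral along $(P^{\ep,0},\nabla y)$ as close as we wish to that of $g_\ep$. Applying the previous construction $m$ times produces $\tilde y$. By equicontinuity, an almost optimal $P$ in the definition of $f_\ep(P^{\ep,0},\nabla\tilde y)$ can be chosen as a simple function.
\end{proof}

\begin{lem}\label{mart}
Let $e\in\ms$ and $q,p^0\in\md$. Suppose that $G_\ep=Id+\eta(e+q+p^0)+o(\eta)$ and $P^0_\ep=Id+\eta p^0+o(\eta)\in SL(3)$. Then
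\[
\limsup_{\ep\to0}g_\ep(P^0_\ep,G_\ep)\le Q(e)+H_\lambda(q).
\]
\end{lem}
\begin{proof}
If $\lambda=\infty$, take $P=\exp(\eta q)P_\ep^0$ in the definition of $f_\ep$ and use $\delta_\ep\to0$. So let $\lambda<\infty$. Fix small numbers $\rho$ and $t$ with $0<3t\le\rho$. Below, $\ep$ is small in terms of $\rho$ and $t$, and the constants $C$ do not depend on $\rho$, $t$ or $\ep$.

\emph{Step 1. Choice of a configuration.}
For each $\ep$ choose a regular configuration $(\varphi,R,P)$, in such a way that $\sa\to H_\lambda(q)$, $\sq\to q$ and $\sbb\le\eta^3$. By \eqref{mom}, $\nabla\varphi$ is bounded in $L^2$ and $\sym X$ is bounded in $L^{3/2}$.

We have $\nabla\varphi=\mathcal T(\sym X)+\mathcal T(\sym Y)$, where $\mathcal T=\nabla\Delta^{-1}(2\operatorname{div}-\nabla\tr)$ is bounded on $L^{3/2}$ and on $L^2$. Since $\min\{|A+B|,s\}^2\le2\sqrt s|A|^{3/2}+2|B|^2$, it follows that
\begin{equation}\label{small}
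\int_{\{|\nabla\varphi|\le s\}}|\nabla\varphi|^2+|X|^2\le C\sqrt s\qquad\text{for }s\in\{3t,\rho\}.
\end{equation}

\emph{Step 2. A stopped product.}
Take a cube $U$ outside which the configuration is trivial, and such that $N:=\eta|U|$ is an integer. Let $x_1,\dots,x_N$ be independent random points, uniformly distributed in $U$. Then $N\,\E f(x_1)=\eta\int_Uf$ for every $f$. Denote by $Z_k,X_k,Y_k,R_k,P_k$ the values of $\nabla\varphi,X,Y,R,P$ at $x_k$. Set
\[
M_0:=Id,\qquad M_k:=M_{k-1}(Id+Z_k).
\]
Let $\tau$ be the first $k$ with $|M_k-Id|>t$, and $\tau:=N$ if there is none. The event $\{\tau\ge k\}$ depends only on $x_1,\dots,x_{k-1}$. Applying \eqref{sub} with $\psi=id+\varphi$ at each step gives
\begin{equation}\label{stop}
g_\ep(P_\ep^0,G_\ep)\le\E f_\ep(P^0_\ep,G_\ep M_\tau).
\end{equation}
For $k<\tau$ we have $|Z_k|\le3t$. Let $\mathcal G:=\{|Z_\tau|\le\rho\}$. We claim that
\begin{gather}
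\E\big[1_{\{\tau\ge k\}}|M_{k-1}-Id|^2\big]\le C\eta\sqrt t,\qquad\E\big[1_{\mathcal G}|M_\tau-Id|^2\big]\le C\eta\sqrt\rho,\label{e1}\\
\E\Big[1_{\mathcal G}\Big|\sym M_\tau-Id+\eta q-\sum_{k\le\tau}\sym X_k\Big|\Big]\le C\eta t^{1/4}+o(\eta),\label{e2}\\
\E|\det M_\tau-1|^2\le C\eta^4.\label{e3}
\end{gather}

For $s\in\{3t,\rho\}$ put $Z_k^s:=Z_k1_{\{|Z_k|\le s\}}$. Since $\E Z_k=0$, we have $N|\E Z^s_k|\le C\eta/s$. Let $V_k$ be random matrices depending only on $x_1,\dots,x_{k-1}$. The terms $V_k(Z_k^s-\E Z_k^s)$ are orthogonal, so \eqref{small} gives
\begin{equation}\label{orth}
\E\Big|\sum_kV_kZ^s_k\Big|^2\le C\Big(\eta\sqrt s+\frac{\eta^2}{s^2}\Big)\max_k\E|V_k|^2\le C\eta\sqrt s\,\max_k\E|V_k|^2 .
\end{equation}
Take $V_j=1_{\{\tau\ge j\}}M_{j-1}$. Then $M_{k-1}-Id=\sum_{j<k}V_jZ_j^{3t}$ on $\{\tau\ge k\}$, and $M_\tau-Id=\sum_jV_jZ_j^\rho$ on $\mathcal G$. This proves \eqref{e1}.

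On $\mathcal G$ we also have
\[
M_\tau-Id-\sum_{k\le\tau}Z_k=\sum_k1_{\{\tau\ge k\}}(M_{k-1}-Id)Z_k^\rho .
\]
By \eqref{orth} and \eqref{e1}, the right-hand side has second moment at most $C\eta^2\sqrt t$. The stopped martingale $\sum_{k\le\tau}(\sym Y_k+\eta\sq/N)$ has second moment at most $\eta\sbb\le\eta^4$. Since $M_k$ is a martingale too, $\E|M_\tau-Id|^2\le C\eta$, so the event $\{\tau<N\}$ has probability at most $C\eta/t^2$. Hence
\[
\E\Big|\sum_{k\le\tau}\sym Y_k+\eta q\Big|=o(\eta).
\]
As $Z_k=X_k+Y_k$, estimate \eqref{e2} follows.

Finally, $\det(Id+Z_k)-1$ has mean zero and is bounded by $C|Y_k|$. Thus $\det M_k$ is a martingale, and $\E|\det M_\tau-1|^2\le C\eta\sbb$. This is \eqref{e3}.

\emph{Step 3. The energy on $\mathcal G$.}
On $\mathcal G$ we have $|M_\tau-Id|\le C\rho$. Write $G_\ep M_\tau=\bar R\exp L$, with $\bar R\in SO(3)$ and $L$ symmetric. Decompose
\[
L=\ell+\eta(e+p^0)+\tfrac b3Id,\qquad\ell\in\md,\quad b\in\R .
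\]
Since $\tr q=\tr p^0=0$, we obtain from \eqref{lin} that
\[
b=\log\det M_\tau+o(\eta),\qquad\ell=(M_\tau-Id+\eta q)_D+O(|M_\tau-Id|^2)+o(\eta).
\]
For small $\rho$ the matrix $\bar P:=\exp(\ell)P^0_\ep$ belongs to $K$. Moreover,
\[
\bar R^TG_\ep M_\tau\bar P^{-1}=\exp(b/3)\exp\big(\ell+\eta(e+p^0)\big)(P^0_\ep)^{-1}\exp(-\ell)=Id+\eta e+O(\eta\rho+|b|)+o(\eta).
\]
We use the expansion of $W_{el}$ when $|b|\le\eta$, and \eqref{wup} otherwise. This gives
\[
f_\ep(P^0_\ep,G_\ep M_\tau)\le Q(e)+C\rho+C\Big(\frac{|b|}\eta+\frac{b^2}{\eta^2}\Big)+\frac{H(\ell)+C|M_\tau-Id|^2}\eta+o(1).
\]
By \eqref{e3}, $\E[1_{\mathcal G}b^2]=o(\eta^2)$. By \eqref{e1}, \eqref{e2} and the subadditivity of $H$,
\[
\frac1\eta\E[1_{\mathcal G}H(\ell)]\le\int_{\{|\nabla\varphi|\le\rho\}}H(X_D)+C(\sqrt\rho+t^{1/4})+o(1).
\]
Using \eqref{dest} and \eqref{small} we conclude that
\begin{equation}\label{good}
\E[1_{\mathcal G}f_\ep(P^0_\ep,G_\ep M_\tau)]\le Q(e)+\int_{\{|\nabla\varphi|\le\rho\}}\Phi_\lambda(P)+C(\sqrt\rho+t^{1/4})+o(1).
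\end{equation}

\emph{Step 4. The energy outside $\mathcal G$.}
The complement of $\mathcal G$ is the union of the events $\{\tau\ge k,\ |Z_k|>\rho\}$, and on the $k$-th event $\tau=k$. There we use the plastic strain $P_k$. The elastic strain is
\[
G_\ep M_{k-1}(Id+Z_k)P_k^{-1}=G_\ep M_{k-1}(R_k+Y_kP_k^{-1}).
\]
It lies in a fixed compact subset of $\mpl$, because the configuration is regular. By \eqref{wup},
\[
f_\ep(P^0_\ep,G_\ep M_k)\le\frac C{\eta^2}\big(\eta^2+|M_{k-1}-Id|^2+|Y_k|^2\big)+\frac1\eta\big(D(P^0_\ep,Id)+\Phi_{\lambda_\ep}(P_k)\big).
\]
The event $\{|Z_k|>\rho\}$ is independent of $x_1,\dots,x_{k-1}$ and has probability at most $C\eta/(N\rho^2)$. We sum over $k$, using \eqref{e1} and $\Phi_{\lambda_\ep}\le(1+o(1))\Phi_\lambda$. This gives
\begin{equation}\label{bad}
\E[(1-1_{\mathcal G})f_\ep(P^0_\ep,G_\ep M_\tau)]\le\int_{\{|\nabla\varphi|>\rho\}}\Phi_\lambda(P)+C\frac{\sqrt t}{\rho^2}+o(1).
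\end{equation}
Insert \eqref{good} and \eqref{bad} in \eqref{stop}. The lemma follows by letting $\ep\to0$, then $t\to0$, and then $\rho\to0$.
\end{proof}

The last lemma is a density statement of a kind familiar in perfect plasticity (compare \cite{T,DM}).

\begin{lem}\label{dens}
For every $(u,v,p)\in\A$ there are $(u_k,v_k,p_k)\in\A$ with the following properties. The functions $u_k-u^0$ and $v_k-v^0$ are smooth on $\overline\omega$ and vanish near $\gamma_d$, and $p_k\in L^\infty(\Omega)$. Moreover, $(u_k,v_k)\to(u,v)$ in $L^1$ and $\limsup_k\J_\lambda(u_k,v_k,p_k)\le\J_\lambda(u,v,p)$.
\end{lem}
\begin{proof}
Let $z=(z_1,z_2):=(u-u^0,v-v^0)$, extended by zero to $\tom$, and let $\mathcal Lz:=\sym Dz_1-x_3D^2z_2$. Then $p-(p^0)'=\mathcal Lz+f$, with $f\in L^1(\Omega)$. It suffices to find smooth $z^k$, vanishing near $\gamma_d$, such that $z^k\to z$ in $L^1\times W^{1,2}$ and
\begin{equation}\label{strict}
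\limsup_k\int_\Omega h_\lambda(\mathcal Lz^k+f)\le\int_{\Omega\cup\Gamma_d}h_\lambda(\mathcal Lz+f).
\end{equation}
Indeed, we then set $(u_k,v_k):=(u^0,v^0)+z^k$ and $p_k:=\cE(u_k,v_k)-e_k$, where $e_k\in L^\infty$ and $e_k\to\cE(u,v)-p$ in $L^2$. The conclusion follows because $h_\lambda$ is Lipschitz.

We first reduce to the case where $z$ vanishes near the endpoints of $\gamma_d$. Let $\zeta_r$ be a cut-off at scale $r$ around an endpoint, and let $B_r$ be the intersection of $\tom$ with a concentric disc of radius $Cr$. Since $z_2=0$ on $\gamma_d$, Poincar\'e's and H\"older's inequalities give
\[
|\mathcal L(\zeta_rz)|(\tOm)\le|\mathcal Lz|\big(B_r\times(-\tfrac12,\tfrac12)\big)+C\|z_1\|_{L^2(B_r)}+C\|\nabla z_2\|_{L^2(B_r)}\to0 .
\]
Thus $\zeta_rz\to0$ in the norm of $BD\times BH$, which justifies the reduction.

Choose a finite smooth partition of unity $(\zeta_i)$ on $\overline\omega$. We require that, whenever $\zeta_iz\ne0$, the support of $\zeta_i$ lies in $\omega$, or in a boundary chart that meets $\partial\omega$ only inside $\gamma_d$ or only outside $\gamma_d$. Put $z^k:=\sum_i(\zeta_iz)*\varrho_{i,k}$, where the mollifiers $\varrho_{i,k}$ are shifted in the boundary charts. Along $\gamma_d$ the shift moves the support into $\omega$. Along the rest of the boundary it is opposite, so that the convolution on $\overline\omega$ uses only values in $\omega$.

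The commutators $\mathcal L(\zeta_iz)-\zeta_i\mathcal Lz$ belong to $L^1$ and sum to zero. Hence
\[
\mathcal Lz^k+f-\sum_i\big(\zeta_i(\mathcal Lz+f)\big)*\varrho_{i,k}\to0\quad\text{in }L^1(\Omega).
\]
Subadditivity and Jensen's inequality give \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limsup}]
By Lemma \ref{dens} and a diagonal argument, we may assume that $(u,v,p)$ has the regularity stated there. By measurable selection there is $q\in L^\infty(\Omega;\md)$ with $q'=p-(p^0)'$ and $H_\lambda(q)=h_\lambda(q')$. For $d\in C^\infty_c(\Omega;\R^3)$ we use the ansatz of \cite{FJM2,D1},
\[
\bar y^\ep:=\big(x'+\eta(u-x_3\nabla v),\ \ep x_3+\tfrac\eta\ep v\big)+\ep\eta\int_{-1/2}^{x_3}d(x',s)\,ds .
\]
It equals $\phi^\ep$ on $\Gamma_d$. It is bi-Lipschitz for small $\ep$, because $\nep\bar y^\ep\to Id$ uniformly and $\omega$ is Lipschitz. Expanding, we find
\[
\sqrt{(\nep\bar y^\ep)^T\nep\bar y^\ep}=Id+\eta G_d+o(\eta)\quad\text{uniformly},
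\]
where $G_d$ is symmetric and
\[
G_d'=\cE(u,v),\qquad(G_d)_{i3}=\tfrac12d_i\quad(i=1,2),\qquad(G_d)_{33}=d_3+\tfrac\theta2|\nabla v|^2 .
\]
The choice $P=P^{\ep,0}$ shows that $g_\ep(P^{\ep,0},\nep\bar y^\ep)\le C$. Every subsequence has a further subsequence along which $p^{\ep,0}\to p^0$ a.e. Frame indifference, Lemma \ref{mart} and Fatou's lemma therefore give
\[
\limsup_{\ep\to0}\int_\Omega g_\ep(P^{\ep,0},\nep\bar y^\ep)\le\int_\Omega Q(G_d-q-p^0)+\int_\Omega h_\lambda(p-(p^0)').
\]
Lemma \ref{relax} with $\beta=\eta^2$ provides admissible pairs whose energies obey the same bound and whose displacements converge to $(u,v)$. Finally, $d$ can be chosen so that $G_d-q-p^0$ is arbitrarily close in $L^2$ to $\mathbb A(\cE(u,v)-p)$. A diagonal argument concludes the proof.
\end{proof}

\section{Convergence of minimizers and characterization of the limit functional}\label{fin}

We can now state the main result.

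\begin{teo}\label{main}
Let $\alpha\ge3$, and let the assumptions of Section \ref{prel} hold. Let $0\le\delta_\ep\to0$ and $\delta_\ep/\ep^{\alpha-1}\to\lambda\in[0,+\infty]$. Then, with respect to the $L^1$ convergence of $(u^\ep,v^\ep)$, the functionals $\J^\ep$ are equicoercive and $\Gamma$-converge to
\[
(u,v)\mapsto\inf\{\J_\lambda(u,v,p):(u,v,p)\in\A\}.
\]
Moreover, let $(y^\ep,P^\ep)\in\A_\ep$ satisfy $\J^\ep(y^\ep,P^\ep)-\inf_{\A_\ep}\J^\ep\to0$. Then
\[
\lim_{\ep\to0}\J^\ep(y^\ep,P^\ep)=\min_\A\J_\lambda,
\]
and there is a minimizer $(u,v,p)$ of $\J_\lambda$ such that, along a subsequence,
\[
(u^\ep,v^\ep)\to(u,v)\ \text{ in }L^1(\omega),\qquad e^\ep\to\mathbb A(\cE(u,v)-p)\ \text{ strongly in }L^2(\Omega).
\]
The same statements hold if only injective deformations are admitted in $\A_\ep$.
\end{teo}
\begin{proof}
Testing with $(\phi^\ep,P^{\ep,0})$ shows that the infima are bounded. All assertions except the strong convergence of $e^\ep$ then follow from Theorems \ref{liminf} and \ref{limsup}.

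For almost minimizers the total energy converges to $\J_\lambda(u,v,p)$. By \eqref{li1} and \eqref{li2}, the elastic energy converges to $\int Q_2(e')$. Then \eqref{ellow} yields $e=\mathbb Ae'$, $\int Q(\chi_\ep e^\ep)\to\int Q(e)$ and $\int(1-\chi_\ep)|e^\ep|^2\to0$. Since $Q$ is positive definite on symmetric matrices, $e^\ep\to e$ in $L^2$.
\end{proof}

For $\lambda\ge\lambda_*$ the limit is the perfectly plastic plate with the original potential $H$. When $\alpha>3$, this is the static counterpart of the model of \cite{DM}. Since $\lambda_*$ is finite, it is not necessary for this that $\delta_\ep/\ep^{\alpha-1}$ diverge.

We now show that the range $\lambda<\lambda_*$ produces different plate models. Let $a,b$ be orthonormal vectors, and suppose that $Id+s\,a\otimes b=RP$ with $s>0$, $R\in SO(3)$ and $P\in K$. Then
\begin{equation}\label{band}
H_\lambda(a\odot b)\le\Phi_\lambda(P)/s .
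\end{equation}
To see this, take in the unit cube a fine laminate $\varphi$, cut off near the boundary. Let its gradient be $s\,a\otimes b$ on a volume fraction $t$ and $-\frac{ts}{1-t}a\otimes b$ on the rest. Use $(R,P)$ in the first phase and $(Id,Id)$ in the second. As the laminate is refined,
\[
(\sa,\sbb,\sq)\to\Big(t\Phi_\lambda(P),\ \frac{t^2s^2}{1-t},\ ts\,a\odot b\Big).
\]
Dilating so as to divide this triple by $ts$, and letting $t\to0$, we obtain \eqref{band}.

The singular values of $Id+s\,a\otimes b$ are $1$ and $\exp(\pm m)$, where $s=2\sinh m$. For the von Mises potential $H(q)=\sigma|q|$, take for $P$ the symmetric polar factor. For small $m>0$ we get
\[
h_0(e_1\odot e_2)\le\frac m{\sinh m}\,\frac\sigma{\sqrt2}<\frac\sigma{\sqrt2}=h_\infty(e_1\odot e_2).
\]
By continuity in $\lambda$, we have $\lambda_*>0$ and $h_\lambda\ne h_\infty$ for small $\lambda$, for every choice of $K$ and $W_{hard}$.

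For the Tresca potential the cell problem can be solved exactly. Let $\|\cdot\|$ be the operator norm, and write $P=R_PU_P$ for the polar decomposition.

\begin{teo}\label{tresca}
Let $\sigma,k>0$, and let
\[
H(q)=2\sigma\|q\|,\quad K=\{P\in SL(3):\|\log U_P\|\le k\},\quad W_{hard}(P)=\|\log U_P\|^2+|R_P-Id|^2 .
\]
Then
\[
H_\lambda=c_\lambda H,\qquad c_\lambda=\min\Big\{1,\ \frac{2\sigma k+\lambda k^2}{2\sigma\sinh k}\Big\},\qquad\lambda_*=2\sigma\,\frac{\sinh k-k}{k^2}.
\]
In particular, without hardening energy the yield stress of the plate is multiplied by $k/\sinh k$.
\end{teo}
\begin{proof}
By \eqref{band} with $s=2\sinh k$, and by $H_\lambda\le H$, we have $H_\lambda(a\odot b)\le c_\lambda H(a\odot b)$ for orthonormal $a,b$. In a suitable basis, every $q\in\md$ has the form
\[
q=q_2\operatorname{diag}(-1,1,0)+q_3\operatorname{diag}(-1,0,1),\qquad q_2q_3\ge0 .
\]
Both terms are multiples of matrices $a\odot b$ with $a,b$ orthonormal, and $H$ is additive on this decomposition. Hence $H_\lambda\le c_\lambda H$.

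For the converse, let $|\cdot|_1$ be the sum of the singular values, so that $H=\sigma|\cdot|_1$ on $\md$. Let $F=RP$ with $P\in K$. Let $l_i$ be the eigenvalues of $\log U_P$, and set $m:=\max|l_i|\le k$. Gronwall's lemma, applied to a path and to its inverse, gives $D(Id,P)\ge2\sigma m$. Since $\sum l_i=0$,
\[
\frac{c_\lambda\sigma}2|F-\cof F|_1=c_\lambda\sigma\sum_i|\sinh l_i|\le2c_\lambda\sigma\sinh m\le2\sigma m+\lambda m^2\le\Phi_\lambda(P).
\]
The middle inequality holds because $m\mapsto2\sigma+\lambda m-2c_\lambda\sigma\sinh(m)/m$ is concave and is nonnegative at $0$ and at $k$.

Now take regular configurations with $\sa_n$ bounded, $\sbb_n\to0$ and $\sq_n\to q\in\md$. Put $F_n=Id+X_n$. The cofactor is a null Lagrangian, so by \eqref{mom}
\[
0=\int\big(\cof(F_n+Y_n)-Id\big)=\int(\cof F_n-Id)+\int\big((\tr Y_n)Id-Y_n^T\big)+o(1).
\]
Thus $\sym\int(\cof F_n-Id)\to-q$, and $\frac12\sym\int(F_n-\cof F_n)\to q$. Integrating the pointwise inequality gives $c_\lambda H(q)\le\liminf_n\sa_n$.
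\end{proof}

\begin{oss}
Since $k/\sinh k\to0$ as $k\to\infty$, the constraint $P\in K$ inherited from \cite{D1} is what keeps the yield stress positive at $\lambda=0$. We have not treated unbounded plastic strains, the scalings $\alpha<3$, or quasistatic evolutions.
\end{oss}

\end{document}
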